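\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\proj}{\mathbb P}
\newcommand{\bp}{\widehat{\proj}^2}
\newcommand{\bM}{\widehat M}
\newcommand{\hT}{{\widetilde T}}
\newcommand{\linf}{{\ell_\infty}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cEf}{\cE_\flat}
\newcommand{\fN}{\mathfrak N}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
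\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Wall-crossing formula from the residue theorem]
{Perverse coherent sheaves on blow-up:\\
wall-crossing formula from the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakajima and Yoshioka expressed the difference of tautological integrals
over two consecutive moduli spaces $\bM^m(c)$, $\bM^{m+1}(c)$ of framed
perverse coherent sheaves on the blown-up plane as a sum of iterated
residues. Their proof goes through Mochizuki's enhanced master spaces. We
give a short proof without them. Both spaces are zero loci in Grassmann
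bundles over a common base, and the formula is the binomial expansion of a
power of the one-variable residue theorem. We obtain it for all $m$ and $c$,
in the non-localized equivariant homology of the Uhlenbeck space.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p\colon\bp\to\proj^2$ be the blow-up of the complex projective plane at
a point, with exceptional curve $C$. Nakajima and Yoshioka \cite{perv,perv2}
interpolated between the moduli spaces of framed torsion free sheaves on
these two surfaces by the spaces $\bM^m(c)$, $m=0,1,2,\dots$, of $m$-stable
framed sheaves with Chern character $c$. Their \emph{weak wall-crossing
formula} \cite[Th.~1.5]{perv3} writes a tautological integral over
$\bM^{m+1}(c)$ in terms of integrals over the spaces $\bM^m(c-je_m)$,
$j\ge0$, where $e_m=\ch\cO_C(-m-1)$. It is the source of the blow-up formula,
the vanishing theorems and the equations for Nekrasov partition functions in
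\cite{perv3}.

We give a direct proof of this formula (Theorem~\ref{thm:main}). After a
twist by $\cO(-mC)$, all the spaces in it lie over a single moduli space $M$
of framed sheaves on $\proj^2$, which carries a homomorphism
$\phi\colon\cA\to\cB$ of vector bundles. They parametrize factorizations of
$\phi$ through a vector space $V$:
\begin{equation}\label{eq:intro}
 \bM^m(c)=\{\cA\twoheadrightarrow V\to\cB\}
 \longrightarrow M\longleftarrow
 \{\cA\to V\hookrightarrow\cB\}=\bM^{m+1}(c).
 \tag{$*$}
\end{equation}
Here $V$ has the same dimension $N$ on both sides, and replacing $c$ by
$c-je_m$ lowers it to $N-j$. The two push-forwards to $M$ are $N$-fold
residues of one function of the Chern roots of $V$. On the left one applies in
each variable the sum $\lambda_-$ of the residues at the Chern roots of $\cA$.
On the right one applies $\lambda_+$, which is minus the sum of the residues
at the Chern roots of $\cB$. The residue theorem says that
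$\lambda_+=\lambda_-+\lambda_\infty$, where $\lambda_\infty$ is the residue at
infinity, and the wall-crossing formula is
\begin{equation*}
 \frac{\lambda_+^N}{N!}
 =\sum_{j=0}^N\frac{\lambda_-^{N-j}}{(N-j)!}\,\frac{\lambda_\infty^j}{j!}.
\end{equation*}

The proof in \cite[\S\S4--6]{perv3} follows Mochizuki \cite{Moc}. It adds full
flags to the sheaves, introduces stability conditions for the resulting
pairs, builds master spaces as Deligne--Mumford stacks, determines their
$\C^*$-fixed loci and normal bundles, and solves a recursion. Flags and master
spaces are also used by Kuhn and Tanaka \cite{KT}, who proved the analogous
formula for virtual integrals on projective surfaces, and by Ohkawa
\cite{Ohk} for framed quivers. General wall-crossing theories have since been
developed by Joyce \cite{Joy} and, from non-abelian localization, by Karpov and
Moreira \cite{KM}. None of this machinery is needed here. We work in the
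framed setting of \cite{perv3}, and take from \cite{perv,perv2} only the
construction of the spaces and maps that occur in the statement.

The ingredients of our argument are known. The description \eqref{eq:intro}
goes back to \cite[Th.~4.1]{perv2}; see also Koseki \cite[Th.~4.1]{Kos} and
Jiang--Li--Zhao \cite{JLZ}. We reprove it by linear algebra. The Chow groups
and derived categories of the two sides of such a diagram were compared by
Jiang \cite{Jia} and Toda \cite{Tod}. The work closest to ours is that of
Li--Liu--Shi \cite{LLS}, who combine this description with residue formulas
for push-forwards to compute a blow-up formula in rank one. Explaining
wall-crossing by poles at infinity is standard in the physics literature
\cite{HKY,HYY}, and contour integrals for the present quiver are studied in
\cite{FHK}. Computing on a degeneracy locus through a Grassmann bundle is the
method of Kempf--Laksov \cite{KL}, and our treatment of supports is in the
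spirit of Pragacz--Ratajski \cite{PR}. Our contribution is the observation
that these ingredients suffice to prove the whole of \cite[Th.~1.5]{perv3}.

We state the theorem in \S\ref{sec:main}. In \S\ref{sec:quiver} we derive
\eqref{eq:intro} from the quiver description and compute the classes in the
formula. In \S\ref{sec:wall} we prove a wall-crossing formula for an arbitrary
homomorphism of vector bundles and deduce the theorem.

\section{Main result}\label{sec:main}

\subsection*{Notations}

We realize $\bp$ as $\{z_1w=z_2z\}\subset\proj^2\times\proj^1$, with
coordinates $([z_0:z_1:z_2],[z:w])$, and put $\linf=\{z_0=0\}$. We write
\[
 \cO_C(k)=\cO(-kC)|_C,\qquad C_m=\cO_C(-m-1),\qquad e_m=\ch(C_m).
\]
We fix $c=(r,c_1,\ch_2)\in H^*(\bp)$ with $r>0$ and $(c_1,[\linf])=0$, and set
\[
 v_0(c)=-(\ch_2,[\bp])+\tfrac12(c_1,[C]),\qquad v_1(c)=v_0(c)-(c_1,[C]).
\]
Subtracting $e_m$ from $c$ lowers $(v_0,v_1)$ by $(m,m+1)$. For a parameter
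space $Y$, let $q_2\colon\bp\times Y\to Y$ be the projection. For $K$-theory
classes $\xi,\eta$ on $\bp\times Y$ put
\[
 \fN(\xi,\eta)=-\mathbf Rq_{2*}(\xi^\vee\otimes\eta).
\]
For sheaves this is $-\sum_a(-1)^a\Ext^a_{q_2}(\xi,\eta)$. Homology means
Borel--Moore homology, and all (co)homology has rational coefficients.

\subsection{Framed moduli spaces}

Let $W=\C^r$. A \emph{framed sheaf} is a coherent sheaf $E$, locally free near
$\linf$, with an isomorphism $E|_\linf\cong W\otimes\cO_\linf$. For $m\ge0$, a
framed sheaf on $\bp$ is \emph{$m$-stable} if it is torsion free outside $C$
and
\[
 \Hom(E,C_m)=0=\Hom(C_{m-1},E).
\]
Those with $\ch(E)=c$ have a smooth fine moduli scheme $\bM^m(c)$ \cite{perv}.
We denote its universal sheaf by $\cE$.

Let $M(r,n)$ be the moduli space of framed torsion free sheaves on $\proj^2$
with $c_2=n$, and $\pi\colon M(r,n)\to M_0(r,n)$ the projective morphism to the
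Uhlenbeck space. A point of $M_0(r,n)$ is a framed vector bundle $F$ with an
effective $0$-cycle of degree $n-c_2(F)$ on $\C^2$. Adding the origin to the
cycle embeds $M_0(r,n)$ in $M_0(r,n+1)$ as a closed subset. There is a
projective morphism
\[
 \widehat\pi\colon\bM^m(c)\to M_0(p_*(c))=M_0(r,v_0(c))
\]
(\cite[\S1.3]{perv}, \cite[\S3.2]{perv2}). It sends $E$ to the bundle
$(p_*E)^{\vee\vee}$ with the cycle which agrees with that of $E^{\vee\vee}/E$
away from the origin and has the required degree. In particular
\begin{equation}\label{eq:pihat}
 \text{the point $\widehat\pi(E)$ of $\textstyle\bigcup_nM_0(r,n)$ depends
 only on $E|_{\bp\setminus C}$.}
\end{equation}

\subsection{Torus action and equivariant homology groups}

The torus $\hT=(\C^*)^2\times T$, with $T\subset\SL(W)$ the diagonal torus,
acts on these spaces by scaling $z_1,z_2$ and changing the framing. For
$\gamma\in H^*_\hT(\bM^m(c))$ put
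\[
 \int_{\bM^m(c)}\gamma=\widehat\pi_*(\gamma\cap[\bM^m(c)])
 \in H^\hT_*(M_0(p_*(c))).
\]
Integrals over $\bM^m(c-je_m)$ are pushed forward to the same group by the
embeddings above.

Let $t_1,t_2$ be the characters by which $\hT$ acts on the functions
$z_1/z_0$, $z_2/z_0$, and let $t=t_1t_2$. We linearize $\cO(kC+l\linf)$ as a
subsheaf of the sheaf of rational functions. This linearizes $\cO_C(k)$. As an
equivariant sheaf, $C_m$ will mean $t\,\cO_C(-m-1)$.

\subsection{Weak wall-crossing formula}\label{subsec:statement}

The integrands are the tautological classes of \cite[\S1.4]{perv3}. Thus, for
an equivariant $K$-theory class $\xi$ on $\bp\times Y$, the class
$\Phi(\xi)\in H^*_\hT(Y)$ is a fixed polynomial over $H^*_\hT(\pt)$ in
\begin{itemize}
\item slant products of characteristic classes of $\xi$ with classes on $\bp$;
\item Chern classes of $\mathbf Rq_{2*}\eta$, where $\eta$ is formed from $\xi$
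and fixed equivariant sheaves on $\bp$ by $K$-theoretic tensor operations.
\end{itemize}
The theorem is linear in $\Phi$. So one may also extend the coefficient ring,
as is needed for mass parameters or for slant products defined by
localization, and take formal series such as Todd classes term by term.

Let $e^{\hbar_1},e^{\hbar_2},\dots$ be the basic characters of an additional
torus acting trivially, with first Chern classes $\hbar_1,\hbar_2,\dots$. For a
$K$-theory class $\eta$ on $Y$ put
\[
 e(\eta\otimes e^{\pm\hbar})=\sum_{k\ge0}c_k(\eta)(\pm\hbar)^{\rank\eta-k}.
\]
This is an invertible Laurent series in $\hbar^{-1}$. As in
\cite[\S\S6.1--6.2]{perv3}, $\Res_{\hbar=0}$ denotes the coefficient of
$\hbar^{-1}$ in such a series. Note that, despite the symbol, rational
functions are expanded at $\hbar=\infty$.

\begin{Theorem}[{\cite[Th.~1.5]{perv3}}]\label{thm:main}
For all $m\ge0$, $c$ and $\Phi$, we have in $H^\hT_*(M_0(p_*(c)))$
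\begin{multline*}
 \int_{\bM^{m+1}(c)}\Phi(\cE)-\int_{\bM^m(c)}\Phi(\cE)\\
 =\sum_{j\ge1}\int_{\bM^m(c-je_m)}\Res_{\hbar_j=0}\cdots\Res_{\hbar_1=0}
 \Bigl[\Phi\Bigl(\cEf\oplus\bigoplus_{i=1}^jC_m\boxtimes e^{-\hbar_i}\Bigr)
 \Psi^j(\cEf)\Bigr],
\end{multline*}
where $\cEf$ denotes the universal sheaf of $\bM^m(c-je_m)$ and
\[
 \Psi^j(\cEf)=\frac1{j!}\,
 \frac{\prod_{1\le i_1\ne i_2\le j}(-\hbar_{i_1}+\hbar_{i_2})}
 {\prod_{i=1}^je(\fN(\cEf,C_m)\otimes e^{-\hbar_i})\,
  e(\fN(C_m,\cEf)\otimes e^{\hbar_i})}.
\]
\end{Theorem}

The statement does not depend on the linearization of $C_m$. Another choice
translates every $\hbar_i$ by a constant $\theta$, and
$\Res_{\hbar=0}(\hbar-\theta)^k=\delta_{k,-1}$ for every integer $k$. The
theorem is proved in \S\ref{subsec:proof}.

\section{Quiver description}\label{sec:quiver}

\subsection{Moduli spaces of $0$-stable and $1$-stable sheaves}

Take vector spaces $V_0$, $V_1$ of dimensions $n=v_0(c)$, $k=v_1(c)$. (The
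moduli spaces are empty unless these are nonnegative integers.) Consider data
$X=(B_1,B_2,d,\bi,\bj)$,
\[
 B_1,B_2\colon V_1\to V_0,\qquad d\colon V_0\to V_1,\qquad
 \bi\colon W\to V_0,\qquad\bj\colon V_1\to W,
\]
subject to $\mu(X):=B_1dB_2-B_2dB_1+\bi\bj=0$. Call a pair of subspaces
$S_0\subset V_0$, $S_1\subset V_1$ \emph{invariant} if $B_1,B_2$ map $S_1$ into
$S_0$ and $d$ maps $S_0$ into $S_1$. For $\zeta\in\Q^2$, the datum $X$ is
\emph{$\zeta$-stable} if every invariant pair satisfies
\begin{enumerate}
\item[(a)] $\zeta_0\dim S_0+\zeta_1\dim S_1<0$ if $S_1\subset\Ker\bj$ and
$(S_0,S_1)\ne(0,0)$;
\item[(b)] $\zeta_0\codim S_0+\zeta_1\codim S_1>0$ if $S_0\supset\Ima\bi$ and
$(S_0,S_1)\ne(V_0,V_1)$.
\end{enumerate}
We recall the construction of the moduli schemes, which also serves as their
definition in \cite{perv3}.

\begin{Theorem}[{\cite[Th.~1.5, \S1.3, \S2]{perv}}]\label{thm:quiver}
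Let $\zeta^\pm=(-1,\pm\ve)$ with $0<\ve\ll1$. On the $\zeta^\pm$-stable locus of
$\mu^{-1}(0)$, the differential of $\mu$ is surjective and
$\GL(V_0)\times\GL(V_1)$ acts freely. The quotient is $\bM^0(c)$ for $\zeta^-$
and $\bM^1(c)$ for $\zeta^+$. The morphism $\widehat\pi$ sends $X$ to the class
of the ADHM datum $\bar X=(B_1d,B_2d,\bi,\bj d)$. If $\cV_0,\cV_1$ are the
bundles associated with $V_0,V_1$, then $\cE$ is the middle and only cohomology
of the complex
\begin{equation}\label{eq:monad}
 \begin{matrix}t\cV_0(C-\linf)\\ \oplus\\ t\cV_1(-\linf)\end{matrix}
 \ \xrightarrow{\ \alpha\ }\
 t_2\cV_0\oplus t_1\cV_0\oplus t_2\cV_1\oplus t_1\cV_1\oplus W
 \ \xrightarrow{\ \beta\ }\
 \begin{matrix}\cV_0(\linf)\\ \oplus\\ \cV_1(\linf-C)\end{matrix}
\end{equation}
with
\[
 \alpha=\begin{bmatrix}z&z_0B_1\\ w&z_0B_2\\ 0&z_1-z_0dB_1\\
 0&z_2-z_0dB_2\\ 0&z_0\bj\end{bmatrix},\qquad
 \beta=\begin{bmatrix}z_2&-z_1&z_0B_2&-z_0B_1&z_0\bi\\
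 wd&-zd&w&-z&0\end{bmatrix}.
\]
\end{Theorem}

We have inserted the characters that make \eqref{eq:monad} equivariant. They
express that $\hT$ acts on the data so that $B_a\colon t_a\cV_1\to\cV_0$, $d$,
$\bi$ and $\bj\colon t\cV_1\to W$ are equivariant. By the theorem, both moduli
spaces are smooth of pure dimension $r(n+k)-(n-k)^2$.

Recall also \cite[Ch.~2, 3]{Lec} that $M(r,n)$ is smooth of dimension $2rn$. It
is the free quotient by $\GL(V_0)$ of the space of ADHM data
$(\bar B_1,\bar B_2,\bi,\bar\bj)$ on $V_0$, with
$[\bar B_1,\bar B_2]+\bi\bar\bj=0$, that are \emph{stable}: no proper subspace
of $V_0$ contains $\Ima\bi$ and is preserved by $\bar B_1,\bar B_2$. Let $\cA$
be the bundle on $M(r,n)$ associated with $V_0$. The ADHM equation says that
\[
 \cA\xrightarrow{\ \phi=(\bar B_1,\bar B_2,\bar\bj)^{\mathrm T}\ }
 t_1^{-1}\cA\oplus t_2^{-1}\cA\oplus t^{-1}W
 \xrightarrow{\ \tau=(-\bar B_2,\bar B_1,\bi)\ }t^{-1}\cA
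\]
is a complex, and stability implies that $\tau$ is surjective. Hence
$\cB=\Ker\tau$ is a vector bundle of rank $n+r$, and we have
\begin{equation}\label{eq:B}
 \phi\colon\cA\to\cB,\qquad
 \cB=t^{-1}\bigl(W+(t_1+t_2-1)\cA\bigr)\quad\text{in $K$-theory}.
\end{equation}

\subsection{Grassmann bundles}\label{subsec:Gr}

Let $\phi\colon\cA\to\cB$ be any homomorphism of vector bundles. Let $\Gr_k^-$
be the Grassmann bundle of rank $k$ quotients $\cU=\cA/\cK$ of $\cA$, and
$\Gr_k^+$ that of rank $k$ subbundles $\cU\subset\cB$. They may be empty. We
denote both projections to the base by $\rho$. Then $\phi$ induces sections
\[
 s_k^-\ \text{of}\ \cK^\vee\otimes\cB\ \text{on}\ \Gr_k^-,\qquad
 s_k^+\ \text{of}\ \cA^\vee\otimes(\cB/\cU)\ \text{on}\ \Gr_k^+.
\]
The zero scheme $Z(s_k^\pm)$ is the locus where $\phi$ factors through $\cU$.

\begin{Proposition}\label{prop:Gr}
Let $n=v_0(c)$, $k=v_1(c)$, and take $\phi$ on $M(r,n)$ as in \eqref{eq:B}. The
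sections $s_k^\pm$ are transverse to the zero section, and there are
equivariant isomorphisms
\[
 \bM^0(c)\cong Z(s_k^-),\qquad\bM^1(c)\cong Z(s_k^+),
\]
under which $\cV_0=\cA$, $\cV_1=\cU$ and $\widehat\pi=\pi\circ\rho$.
\end{Proposition}

\begin{proof}
Given $X$, put $\sigma=(B_1,B_2,\bj)^{\mathrm T}\colon V_1\to V_0^{\oplus2}
\oplus W$ and form $\phi,\tau$ from $\bar X$. Then $\sigma d=\phi$ and
$\tau\sigma=\mu(X)$. So a solution of $\mu(X)=0$ is the same thing as an ADHM
datum $\bar X$ together with a factorization
\[
 \phi\colon V_0\xrightarrow{\ d\ }V_1\xrightarrow{\ \sigma\ }\Ker\tau .
\]
This holds for families over any scheme.

Take $\zeta=\zeta^\pm$ with $\ve k<1$. The inequality in (a) always holds when
$S_0\ne0$, and the one in (b) always fails when $S_0\ne V_0$. A subspace $S_0$
is part of an invariant pair if and only if $B_1d,B_2d$ preserve it (take
$S_1=d(S_0)$). Thus (b) for the pairs with $S_0\ne V_0$ says exactly that
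$\bar X$ is stable. What remains is (a) for $(0,S_1)$ with
$0\ne S_1\subset\Ker\sigma$, and (b) for $(V_0,S_1)$ with
$\Ima d\subset S_1\ne V_1$. Therefore
\begin{align*}
 X\text{ is $\zeta^-$-stable}&\iff\bar X\text{ is stable and $d$ is surjective},\\
 X\text{ is $\zeta^+$-stable}&\iff\bar X\text{ is stable and $\sigma$ is injective}.
\end{align*}
In the first case, $(\bar X,d)$ modulo $\GL(V_0)\times\GL(V_1)$ is a point of
$\Gr_k^-$, and $\sigma$ exists, uniquely, if and only if $s_k^-=0$. In the
second case, $(\bar X,\sigma)$ gives a point of $\Gr_k^+$, and $d$ exists,
uniquely, if and only if $s_k^+=0$. This gives the isomorphisms of schemes. The
expected dimensions of the two zero schemes are
\[
 2rn+k(n-k)-(n-k)(n+r),\qquad 2rn+k(n+r-k)-n(n+r-k).
\]
Both equal $r(n+k)-(n-k)^2$. So the zero schemes are smooth of the expected
dimension, which means that the sections are transverse.
\end{proof}

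\subsection{Computation of $\Ext$-groups}

\begin{Lemma}\label{lem:Ext}
For both $\bM^0(c)$ and $\bM^1(c)$ we have, in equivariant $K$-theory,
\begin{gather}
 \cE=W\otimes\cO-\cO_C\boxtimes\cA+C_0\boxtimes\cU,\label{eq:E}\\
 \fN(\cE,C_0)=\cA^\vee-\cU^\vee,\qquad\fN(C_0,\cE)=\cB-\cU.\label{eq:N}
\end{gather}
\end{Lemma}

\begin{proof}
The Koszul complex of $z,w$ gives $(t_1+t_2)\cO=t\cO(C-\linf)+\cO(\linf-C)$.
Hence, in the alternating sum of the terms of \eqref{eq:monad}, the
coefficient of $\cV_0$ is $\cO(\linf-C)-\cO(\linf)=-\cO_C$, and that of $\cV_1$
is $t\cO(C-\linf)-t\cO(-\linf)=C_0$. This is \eqref{eq:E}.

For $l=1,0,-1,-2$, the equivariant Euler characteristic $\chi(\cO_C(l))$ equals
$t_1+t_2$, $1$, $0$, $-t^{-1}$ respectively. Since $\cO_C^\vee=\cO-\cO(C)$ and
$C_0^\vee=t^{-1}(\cO(-C)-\cO)$, the form $\chi(F,G)=\chi(F^\vee\otimes G)$
satisfies
\begin{gather*}
 \chi(\cO,C_0)=0,\qquad\chi(\cO_C,C_0)=\chi(C_0,C_0)=1,\\
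 \chi(C_0,\cO)=-t^{-1},\qquad\chi(C_0,\cO_C)=t^{-1}(t_1+t_2-1).
\end{gather*}
Now \eqref{eq:N} follows from \eqref{eq:E} and \eqref{eq:B}.
\end{proof}

\section{Wall-crossing formula}\label{sec:wall}

\subsection{Wall-crossing formula for a homomorphism of vector bundles}

Let $\phi\colon\cA\to\cB$ be a homomorphism of complex vector bundles on a
manifold or CW complex $Y$. Denote their Chern roots by $a_1,\dots,a_n$ and
$b_1,\dots,b_{n'}$. Fix $N\ge0$ and put
\[
 D=\{y\in Y\mid\rank\phi_y\le N\}.
\]
We keep track of supports in $D$, because this will place the final identity
on $M_0(p_*(c))$ rather than on a larger Uhlenbeck space.

For $0\le k\le N$, the section $s_k^\pm$ of \S\ref{subsec:Gr} has no zero over
$Y\setminus D$. Pulling back the Thom class by it, we get the localized Euler
class $e(s_k^\pm)\in H^*(\Gr_k^\pm,\rho^{-1}(Y\setminus D))$. For a symmetric
polynomial $g(x_1,\dots,x_k)$ with coefficients in $H^{\mathrm{ev}}(Y)$, let
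$g(\cU)$ be its value at the Chern roots of $\cU$, and define
\[
 \langle g\rangle_k^\pm=\rho_*\bigl(g(\cU)\,e(s_k^\pm)\bigr)
 \in H^*(Y,Y\setminus D)
\]
by integration along the fibers. Put
\[
 P(x)=\prod_{u=1}^n(x-a_u)\prod_{v=1}^{n'}(b_v-x),\qquad
 \Delta_k=\prod_{1\le l\ne l'\le k}(x_l-x_{l'}).
\]
For a symmetric polynomial $f(x_1,\dots,x_N)$ over $H^{\mathrm{ev}}(Y)$ and
$0\le j\le N$, substitute $x_{N-j+i}=-\hbar_i$ for $1\le i\le j$ and set
\begin{equation}\label{eq:fj}
 f_j(x_1,\dots,x_{N-j})=\Res_{\hbar_j=0}\cdots\Res_{\hbar_1=0}
 \biggl[f\cdot\frac{\Delta_N/\Delta_{N-j}}{j!\,\prod_{i=1}^jP(-\hbar_i)}\biggr].
\end{equation}
Since $\Delta_N/\Delta_{N-j}$ is a polynomial and $P$ has leading coefficient
$\pm1$, this is again a symmetric polynomial over $H^{\mathrm{ev}}(Y)$. Note
that $f_0=f$.

\begin{Proposition}\label{prop:key}
We have $\displaystyle\langle f\rangle_N^+=\sum_{j=0}^N\langle f_j\rangle_{N-j}^-$
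in $H^*(Y,Y\setminus D)$.
\end{Proposition}

\begin{proof}
\emph{Reduction to a polynomial identity.} By linearity we may assume that $f$
has rational coefficients. Both sides commute with pull-back in $Y$. So we may
assume that $\phi$ is universal:
\[
 Y=\Hom(\C^n,\C^{n'})\times_\Gamma E\Gamma,\qquad
 \Gamma=\GL_n(\C)\times\GL_{n'}(\C).
\]
The matrices of rank $l$ form one orbit $O_l$, whose stabilizer is an extension
of $\GL_l\times\GL_{n-l}\times\GL_{n'-l}$ by a unipotent group. Thus
$H^*_\Gamma(O_l)$ vanishes in odd degrees. The open sets $U_l$ of matrices of
rank at least $l$ fit in the Thom--Gysin sequences
\[
 H_\Gamma^{*-2\codim O_l}(O_l)\to H^*_\Gamma(U_l)\to H^*_\Gamma(U_{l+1}).
\]
By descending induction, $H^*(Y\setminus D)=H^*_\Gamma(U_{N+1})$ also vanishes
in odd degrees. Hence $H^{\mathrm{ev}}(Y,Y\setminus D)$ injects into
$H^*(Y)=H^*_\Gamma(\pt)$, which is a subring of the field
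$\mathbb K=\Q(a_1,\dots,a_n,b_1,\dots,b_{n'})$. It suffices to prove the
identity in $\mathbb K$.

\emph{The residue theorem.} The fixed point formula \cite{AB} on the
Grassmannians of $\C^n$ and $\C^{n'}$ gives
\begin{equation}\label{eq:fixed}
\begin{split}
 \langle g\rangle_k^-&=\sum_{I\subset\{1,\dots,n\},\ |I|=k}g(a_I)\,
 \frac{\prod_{u\notin I}\prod_v(b_v-a_u)}
      {\prod_{u\in I,\,u'\notin I}(a_u-a_{u'})},\\
 \langle g\rangle_k^+&=\sum_{J\subset\{1,\dots,n'\},\ |J|=k}g(b_J)\,
 \frac{\prod_u\prod_{v\notin J}(b_v-a_u)}
      {\prod_{v\in J,\,v'\notin J}(b_{v'}-b_v)},
\end{split}
\end{equation}
where $a_I=(a_u)_{u\in I}$ and $b_J=(b_v)_{v\in J}$. Define three linear forms
on $\mathbb K[x]$ by
\begin{gather*}
 \lambda_-(h)=\sum_u\frac{h(a_u)}{\prod_{u'\ne u}(a_u-a_{u'})\prod_v(b_v-a_u)},\\
 \lambda_+(h)=\sum_v\frac{h(b_v)}{\prod_u(b_v-a_u)\prod_{v'\ne v}(b_{v'}-b_v)},
 \qquad
 \lambda_\infty(h)=\Res_{\hbar=0}\frac{h(-\hbar)}{P(-\hbar)}.
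\end{gather*}
The residues of the differential $h(x)\,dx/P(x)$ at the points $a_u$ add up to
$\lambda_-(h)$, and those at the points $b_v$ to $-\lambda_+(h)$. Its residue at
infinity is minus the coefficient of $x^{-1}$ in the expansion of $h/P$ there,
which is $\lambda_\infty(h)$. Therefore
\[
 \lambda_+=\lambda_-+\lambda_\infty .
\]

Apply $\lambda_\pm$ to each variable of $g\Delta_k$. Since $\Delta_k$ vanishes
when two variables coincide, only $k$-tuples of distinct poles contribute, and
each set of $k$ poles occurs $k!$ times. For such a set, $\Delta_k$ cancels the
differences of its elements in the denominator. Comparing with
\eqref{eq:fixed}, we get
\[
 \langle g\rangle_k^\pm=\frac R{k!}\,\lambda_\pm^{\otimes k}(g\Delta_k),
 \qquad R=\prod_{u,v}(b_v-a_u).
\]
The factor $R$ depends neither on $k$ nor on the sign. As $f\Delta_N$ is
symmetric, the binomial theorem gives
\[
 \langle f\rangle_N^+
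 =\frac R{N!}(\lambda_-+\lambda_\infty)^{\otimes N}(f\Delta_N)
 =\sum_{j=0}^N\frac R{(N-j)!\,j!}
 \bigl(\lambda_-^{\otimes(N-j)}\otimes\lambda_\infty^{\otimes j}\bigr)(f\Delta_N).
\]
By \eqref{eq:fj}, applying $\lambda_\infty^{\otimes j}/j!$ to the last $j$
variables of $f\Delta_N$ yields $f_j\Delta_{N-j}$. So the $j^{\mathrm{th}}$
term is $\langle f_j\rangle_{N-j}^-$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

Put $c'=ce^{-m[C]}$, $n=v_0(c')$ and $N=v_1(c')$. We have $C_l(-mC)=C_{l-m}$ for
every $l$. So tensoring by $\cO(-mC)$ identifies the fine moduli schemes
$\bM^{m+1}(c)$ and $\bM^m(c-je_m)$ with $\bM^1(c')$ and $\bM^0(c'-je_0)$,
equivariantly. The class $c'-je_0$ has $(v_0,v_1)=(n,N-j)$. We may thus assume
that $n,N$ are nonnegative integers and that $0\le j\le N$, the spaces being
empty otherwise. By Proposition~\ref{prop:Gr},
\begin{equation}\label{eq:ident}
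 \bM^{m+1}(c)\cong Z(s_N^+),\qquad\bM^m(c-je_m)\cong Z(s_{N-j}^-),
\end{equation}
all for the same homomorphism $\phi\colon\cA\to\cB$ on $M=M(r,n)$.

We first identify the integrands. For an arbitrary equivariant bundle $\cV$ of
rank $N$ on a space over $M$, we have
\[
 \Phi\bigl((W\otimes\cO-\cO_C\boxtimes\cA+C_0\boxtimes\cV)\otimes\cO(mC)\bigr)
 =f(\cV),
\]
where $f$ is a symmetric polynomial over $H^{\mathrm{ev}}_\hT(M)$ independent
of $\cV$. Indeed, the operations in \S\ref{subsec:statement} commute with base
change, so the left hand side comes from
$H^*_{\hT\times\GL_n\times\GL_N}(\pt)$. By \eqref{eq:E}, $\Phi(\cE)=f(\cU)$ on
$Z(s_N^\pm)$. On $Z(s_{N-j}^-)$, let $x_1,\dots,x_{N-j}$ be the Chern roots of
$\cU$ and take $\cV=\cU\oplus\bigoplus_ie^{-\hbar_i}$. Then \eqref{eq:E} gives
\[
 \Phi\Bigl(\cEf\oplus\bigoplus_{i=1}^jC_m\boxtimes e^{-\hbar_i}\Bigr)
 =f(x_1,\dots,x_{N-j},-\hbar_1,\dots,-\hbar_j).
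\]
Since $\fN$ is unchanged when both arguments are twisted by $\cO(-mC)$,
\eqref{eq:N} gives
\[
 e(\fN(\cEf,C_m)\otimes e^{-\hbar})\,e(\fN(C_m,\cEf)\otimes e^{\hbar})
 =\frac{P(-\hbar)}{\prod_{l=1}^{N-j}(-\hbar-x_l)(x_l+\hbar)}.
\]
Hence $\Psi^j(\cEf)$ is exactly the fraction in \eqref{eq:fj}, and the
$j^{\mathrm{th}}$ integrand in the theorem is $f_j(\cU)$.

Now let $D\subset M$ be the locus where $\rank\phi\le N$. Apply
Proposition~\ref{prop:key} to the smooth finite dimensional approximations of
$M\times_\hT E\hT$. Poincar\'e duality identifies $H^*_\hT(M,M\setminus D)$ with
$H_*^\hT(D)$. It turns integration along the fibers into push-forward, and the
localized Euler class of a transverse section into the fundamental class of
its zero locus \cite[\S\S19.1--19.2]{Ful}. We obtain
\begin{equation}\label{eq:onD}
 \rho_*\bigl(f(\cU)\cap[Z(s_N^+)]\bigr)
 =\sum_{j=0}^N\rho_*\bigl(f_j(\cU)\cap[Z(s_{N-j}^-)]\bigr)
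 \quad\text{in }H^\hT_*(D).
\end{equation}

By \eqref{eq:pihat}, the twist by $\cO(-mC)$ does not change $\widehat\pi$. So
$\widehat\pi=\pi\circ\rho$ on each space in \eqref{eq:ident}. At a point of $D$
the map $\phi$ factors through a quotient of dimension $k=\min(n,N)$, so
$D=\rho(Z(s_k^-))$. Consequently
\[
 \pi(D)=\widehat\pi\bigl(\bM^m(c-(N-k)e_m)\bigr)\subset M_0(p_*(c)).
\]
Push \eqref{eq:onD} forward by the proper map $\pi\colon D\to M_0(p_*(c))$ and
move the term $j=0$ to the left. The result is Theorem~\ref{thm:main}.\qed

\end{document}
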